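\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{inner}{\innername}[section]
\newcommand{\innername}{}
\newenvironment{thm}[1]{\renewcommand{\innername}{#1}\begin{inner}}{\end{inner}}
\newcommand{\parbf}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\parit}[1]{\medskip\noindent\textit{#1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathbb M^2(\kappa)}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\CBB}{\mathrm{CBB}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\hinge}[3]{[#1\,{}^{#2}_{#3}]}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title{Kirszbraun meets Toponogov}
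\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in Kirszbraun's theorem for Alexandrov spaces, the lower curvature bound is needed only locally, and only outside the set where the map is given.
This condition is also necessary if the theorem is to hold for all larger sets.
The extension can be made equivariant, and for nonpositive bounds the condition on the target can be localized as well.
\end{abstract}

\section{Introduction}

A map is called \emph{short} if it does not increase distances.
Kirszbraun \cite{K} proved that a short map between Euclidean spaces, given on an arbitrary subset, has a short extension to the whole space.
Valentine \cite{V} treated other spaces of constant curvature.

Lang and Schroeder \cite{LS} proved the theorem for a source $\cL$ with curvature $\ge\kappa$ in the sense of Alexandrov and a complete $\CAT(\kappa)$ target $\cU$.
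For $\kappa>0$ the image has to be restricted.
Alexander, Kapovitch and Petrunin \cite[5.1]{AKP} showed that it may be any subset of a closed ball of radius $\pi/(2\sqrt\kappa)$; see also \cite{book}.

We prove that the same conclusion holds for a short map $f\colon Q\to\cU$ if $\cL$ is any complete length space, $Q\subset\cL$ is closed, and \emph{the open set $\cL\setminus Q$ has curvature $\ge\kappa$ locally} (Theorem~\ref{main}).
Nothing is assumed at the points of $Q$, so $\cL$ may have no lower curvature bound at all.
For instance, $\cL$ may be a Riemannian manifold with sectional curvature $\ge\kappa$ and nonconvex boundary $Q$.
Moreover, the extension can be chosen to commute with any given group of isometries that commutes with $f$; for $\kappa>0$ the group has to fix the center of the ball.

The proofs in \cite{LS,AKP} apply comparison to triangles with one vertex $p\notin Q$ and two vertices in $Q$.
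In our setting this comparison can fail, even if the two sides at $p$ meet $Q$ only at their ends.
Instead, we take a nearly worst point $p$ and move it toward $Q$.
Whenever a geodesic from the moving point is obstructed by $Q$, we lose in the comparison, but we gain in the corresponding Lipschitz condition.
The gain controls the loss, and Gronwall's inequality finishes the proof.

The closest earlier results for nonconvex sources that we know of concern plane polygons.
Demaine and Ku \cite{DK} extend a piecewise isometric short map of the boundary to a folding of the polygon.
Wolenski \cite{W} constructs short maps between certain polygons with three convex vertices.
Equivariant extension was proved by Gu\'eritaud and Kassel \cite{GK} for geometrically finite actions on real hyperbolic space, and by Cavagnari, Savar\'e and Sodini \cite{CSS} for Hilbert spaces.
The idea that an obstruction to extension should propagate along geodesics comes from the stretch loci of Thurston \cite{T} and of \cite{GK}.

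\parbf{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation and lists the facts we use.
In Section~\ref{sec:comp} we estimate the loss in comparison along an obstructed geodesic.
The main theorem is proved in Section~\ref{sec:main}, and its converse in Section~\ref{sec:converse}.
Section~\ref{sec:targets} treats targets that are only locally $\CAT(\kappa)$ for $\kappa\le0$, and removes the restriction on the image for strict contractions when $\kappa>0$.
One question that we could not settle is stated in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

\parbf{Metric spaces.}
We write $|x-y|$ for distance, and $B(x,r)$, $\bar B[x,r]$ for open and closed balls.
Geodesics are minimizing and have unit speed; $[xy]$ denotes a choice of geodesic, and $\left]xy\right[$ its interior.
A \emph{hinge} $\hinge pxy$ is a pair of geodesics $[px]$, $[py]$.

We fix a nonprincipal ultrafilter $\omega$ and regard a space $\cL$ as a subset of its ultrapower $\cL^\omega$.
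The ultrapower of a length space is complete and geodesic.
The ultrapower of a $\CAT(\kappa)$ space is $\CAT(\kappa)$.
A proper space equals its ultrapower.

\parbf{Model plane.}
Let $\MM$ be the model plane of curvature $\kappa$, and let $\varpi\in(0,\infty]$ be its diameter.
Let $\md$ solve $y''+\kappa y=1$ with $y(0)=y'(0)=0$, and set $\sn=\md'$ and $\cs=\sn'=1-\kappa\md$.
Given a point $z$ and a geodesic $\gamma$, consider the inequality
\[
\varphi''+\kappa\varphi\le1,\qquad\text{where }\varphi(t)=\md|\gamma(t)-z|.\tag{$*$}
\]
In $\MM$ it is an equality.
We say that \emph{$(*)$ holds for $z$ in a set} if it holds along all geodesics in this set.

Such inequalities are understood in the barrier sense.
That is, $\varphi''(t_0)\le c$ means that for each $\eps>0$ there is a smooth $\psi\ge\varphi$ near $t_0$ with $\psi(t_0)=\varphi(t_0)$ and $\psi''(t_0)\le c+\eps$.
A continuous function with $\varphi''\le0$ in this sense is concave.

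\parbf{Curvature bounded below.}
The \emph{model angle} $\tilde\angle(p;x,y)$ is the angle at $\tilde p$ of a triangle $\tilde p\tilde x\tilde y$ in $\MM$ with the same sides as $pxy$.
It is defined if $x,y\ne p$ and the perimeter is less than $2\varpi$.
A \emph{comparison set} is a set in which every quadruple satisfies
\[
\tilde\angle(p;x^1,x^2)+\tilde\angle(p;x^2,x^3)+\tilde\angle(p;x^3,x^1)\le2\pi
\]
whenever these angles are defined.
A space is $\CBB(\kappa)$ if it is a comparison set.
An open set is \emph{locally $\CBB(\kappa)$} if it is covered by open comparison sets.
This property persists when $\kappa$ is decreased.

\begin{thm}{Definition}
We call $(\cL,Q)$ a \emph{$\kappa$-pair} if $\cL$ is either a complete length space or a geodesic space, $Q\subset\cL$ is nonempty and closed, and $\cL\setminus Q$ is locally $\CBB(\kappa)$.
\end{thm}

Replacing $Q$ by a larger closed set gives a $\kappa$-pair again.

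Let $\Omega$ be a locally $\CBB(\kappa)$ open set in a geodesic space.
We use the following standard local facts; see \cite[\S2]{BGP}, \cite{book} and \cite{P}.
\begin{enumerate}
\item[(a)] Hinges with vertex in $\Omega$ have well-defined angles.
Adjacent angles add up to $\pi$, and the three angles between three geodesics add up to at most $2\pi$.
Geodesics do not branch at points of $\Omega$, and the sides of a hinge with zero angle share an initial segment.

\item[(b)] For a hinge $H=\hinge pxy$, let $m(H)$ be the distance between the ends of a hinge in $\MM$ with the same sides and angle.
If $p,x,y$ lie in an open comparison set of diameter less than $\varpi/2$, then \emph{hinge comparison} holds: $|x-y|\le m(H)$.
Equivalently, $\angle H\ge\tilde\angle(p;x,y)$.

\item[(c)] If $\gamma$ starts at $p\in\Omega$ and makes angle $\theta$ with $[pz]$, then
$|\gamma(t)-z|\le|p-z|-t\cos\theta+o(t)$.

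\item[(d)] Let $\gamma$ be a geodesic in $\Omega\cap B(z,\varpi)$ of length less than $\varpi$.
If hinge comparison holds for the hinges $\hinge{\gamma(t)}{\gamma(t')}{z}$ with $t'$ near $t$, then $(*)$ holds at $t$.
Conversely, if $(*)$ holds along $\gamma$, then hinge comparison holds for all these hinges.
\end{enumerate}

The next inequality is due to Lang and Schroeder \cite{LS}.
We check that it needs only a local bound.

\begin{thm}{Lemma}\label{lem:LS}
Let $\gamma_1,\dots,\gamma_n$ be geodesics starting at $p\in\Omega$, with mutual angles $\theta_{ij}$.
Then $\sum_{i,j}w_iw_j\cos\theta_{ij}\ge0$ for all $w_1,\dots,w_n\ge0$.
\end{thm}

\begin{proof}
The ultralimit of the blow-ups at $p$ is a complete geodesic $\CBB(0)$ space.
The geodesics give points $\xi^i$ in it with $|p-\xi^i|=1$ and $|\xi^i-\xi^j|=2\sin(\theta_{ij}/2)$.
The $(1+n)$-point comparison \cite[4.1]{AKP} gives vectors $v_i\in\RR^n$ with $|v_i|=|p-\xi^i|$ and $|v_i-v_j|\ge|\xi^i-\xi^j|$.
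Thus $\langle v_i,v_j\rangle\le\cos\theta_{ij}$, and the sum is at least $|\sum w_iv_i|^2$.
\end{proof}

We denote by $\Cone\cL$ the Euclidean cone over $\cL$; as usual, distances in $\cL$ are truncated at $\pi$ in its definition.

\begin{thm}{Lemma}\label{lem:prod}
Let $(\cL,Q)$ be a $\kappa$-pair.
If $\kappa\le0$ and $\HH$ is a Hilbert space, then $(\cL\times\HH,Q\times\HH)$ is a $\kappa$-pair.
If $\kappa=1$, then $(\Cone\cL,\Cone Q)$ is a $0$-pair.
\end{thm}

\begin{proof}
Both constructions preserve complete length spaces and geodesic spaces.
Take a quadruple $p,x^1,x^2,x^3$ in a small comparison set.
Increase its three model angles at $p$, keeping each at most $\pi$, until their sum is $2\pi$.
This gives a quadruple in $\MM$ with $|\tilde p-\tilde x^i|=|p-x^i|$ and $|\tilde x^i-\tilde x^j|\ge|x^i-x^j|$.
(If some $x^i$ equals $p$, use a model triangle.)

Any quadruple lying over the given one is related in the same way to a quadruple in $\MM\times\RR^3$, respectively in $\Cone\mathbb S^2=\RR^3$.
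These spaces are $\CBB(\kappa)$, respectively $\CBB(0)$.
Since a model angle increases with the opposite side, the lemma follows.
\end{proof}

\parbf{Curvature bounded above.}
A space is $\CAT(\kappa)$ if points at distance less than $\varpi$ are joined by geodesics, and triangles of perimeter less than $2\varpi$ are no thicker than their model triangles.
A space is $\CAT(1)$ if and only if its cone is $\CAT(0)$ \cite[II.3.14]{BH}.

Let $\cU$ be a complete $\CAT(\kappa)$ space with $\kappa\le0$.
Then the reverse of $(*)$ holds in $\cU$, the distance between two geodesics is a convex function, and the closest-point projection to a closed convex set is short; see \cite{BH}.
We also need two further facts.
\begin{itemize}
\item \emph{Helly's theorem} (\cite{LS}, \cite[B.1]{AKP}).
Consider a family of closed convex sets in $\cU$, at least one of which is bounded.
If every finite subfamily has a common point, then so does the whole family.

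\item \emph{Barycenters} \cite[\S6]{S}.
The barycenter of $a_1,\dots,a_k\in\cU$ is the unique minimum point of $u\mapsto\sum|u-a_i|^2$.
It lies in every closed convex set containing the $a_i$.
The barycenters of $(a_i)$ and $(b_i)$ lie at distance at most $\frac1k\sum|a_i-b_i|$.
\end{itemize}

\section{Comparison along a geodesic}\label{sec:comp}

This section adapts known globalization arguments.
The first lemma is essentially contained in Petrunin's paper \cite{P}.
Its proof combines an ultrapower argument, credited there to Lytchak, with the cat's cradle construction of Alexander and Bishop \cite{AB}.

\begin{thm}{Lemma}\label{lem:tube}
Let $\Omega$ be a locally $\CBB(\kappa)$ open set in a geodesic space $\cL$.
Suppose $[pz']\subset\Omega$, $z\in\left]pz'\right[$ and $|p-z|<\varpi$.
Then $(*)$ holds for $z$ in a neighborhood of $p$.
\end{thm}

\begin{proof}
Assume the contrary.
Let $x$ be the first point of $[zp]\subset[z'p]$ that has no neighborhood in which $(*)$ holds for $z$.
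By (b) and (d), $x\ne z$.
Set
\[
E_\delta=\{\,v\in\cL : |x-v|+|v-z|\le|x-z|+\delta\,\}.
\]
As $\delta\to0$, these sets shrink uniformly to the subsegment $[xz]$.
Otherwise there would be $v\in\cL^\omega\setminus[xz]$ with $|x-v|+|v-z|=|x-z|$.
Then $[z'z]\cup[zv]\cup[vx]$ would be a geodesic in $\cL^\omega$ that branches off $[z'x]$ at a point of $\Omega$.
This is impossible, since a small ball in $\cL^\omega$ about that point is a comparison set.

Choose a small comparison ball $V\not\ni z$ centered at $x$ and a point $w\in V\cap\left]xz\right[$.
Set $b=|w-z|$.
Choose $\eta>0$ so that $|x-w|>5\eta$, the ball $W=B(w,4\eta)$ lies in $V$, and $(*)$ holds for $z$ in $W$.
Then fix $\delta\in(0,\eta)$ so small that $|x-z|+\delta<\varpi$ and
\begin{equation}\label{eq:lens}
v\in E_\delta,\quad b-\eta\le|v-z|\le b+\eta\quad\Longrightarrow\quad v\in W.
\end{equation}
Let $x',u\in B(x,\delta/10)$ be distinct.
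We will prove hinge comparison for any hinge $\hinge{x'}uz$.
By (d), this contradicts the choice of $x$.

For a hinge $H=\hinge vuz$, set $\ell(H)=|u-v|+|v-z|$.
We use only hinges with $\ell(H)\le|x-z|+\delta/2$, starting with $\hinge{x'}uz$.
The sides of such hinges lie in $E_\delta$.

Write $\{e,e'\}=\{u,z\}$.
To \emph{move the vertex toward $e$}, take $v'\in\left]ve\right[$ and form a hinge $H'$ from $[v'e]\subset[ve]$ and any geodesic $[v'e']$.
Clearly $\ell(H')\le\ell(H)$.
If hinge comparison holds for $\hinge v{v'}{e'}$ and $\hinge{v'}v{e'}$, then also $m(H')\le m(H)$.
Indeed, draw the model triangle $\tilde v\tilde v'\tilde e'$ and extend $[\tilde v\tilde v']$ to a geodesic $[\tilde v\tilde e]$ of length $|v-e|$.
Since adjacent angles add up to $\pi$, we get $m(H')\le|\tilde e-\tilde e'|\le m(H)$.

First move the vertex from $x'$ toward $z$, to the point $v_0$ with $|v_0-z|=b$.
Then alternate the following moves.
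From $v_{2k}$, move toward $u$, to the first point $v_{2k+1}$ at distance $b+\eta$ from $z$.
From $v_{2k+1}$, move toward $z$ by $\eta$, to a point $v_{2k+2}$.
Denote the resulting hinges by $H_0,H_1,\dots$

Every point of $[v_{2k}v_{2k+1}]$ lies at distance at least $|u-z|-|u-v_{2k}|\ge b-\delta$ from $z$.
By \eqref{eq:lens}, this segment lies in $W$.
Thus (d) applies to the moves toward $u$, and (b), in $V$, applies to the moves toward $z$.
Hence neither $\ell$ nor $m$ ever increases.

Since $\ell(H_k)$ converges, we have $|u-v_{2k+1}|+\eta-|u-v_{2k+2}|\to0$.
The distances $|u-v_{2k+1}|$ stay away from zero, so $\tilde\angle(v_{2k+1};u,v_{2k+2})\to\pi$.
By (b), $\angle H_{2k+1}\to\pi$.
Therefore
\[
|u-z|\le\lim\ell(H_{2k+1})=\lim m(H_{2k+1})\le m\hinge{x'}uz.\qedhere
\]
\end{proof}

\begin{thm}{Obstructed comparison}\label{cor:obstr}
Let $\Omega$ be a locally $\CBB(\kappa)$ open set in a geodesic space.
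Let $[px]$ have length $d<\varpi$, let $0<a\le d$, and suppose that $[px]\cap B(p,a)\subset\Omega$.
Let $\gamma$ be a geodesic with interior point $\gamma(t_0)=p$.
Then $\varphi(t)=\md|\gamma(t)-x|$ satisfies
\[
\varphi''+\kappa\varphi\le1+\frac{\sn(d-a)}{\sn a}\quad\text{at }t_0.
\]
\end{thm}

\begin{proof}
Take $z\in[px]$ at distance $a'\in(0,a)$ from $p$.
By \ref{lem:tube}, (d) and (a), we have $|\gamma(t)-z|\le\ell(t)$ near $t_0$, where $\ell$ is the distance from a point to a moving point of a line in $\MM$, and $\ell(t_0)=a'$.
Note that $\ell''=(1-\ell'^2)\cs\ell/\sn\ell$.
The function $\psi=\md(\ell+d-a')$ is an upper barrier for $\varphi$, and at $t_0$
\[
\psi''=\ell'^2\cs d+(1-\ell'^2)\frac{\sn d\,\cs a'}{\sn a'}
=\cs d+(1-\ell'^2)\frac{\sn(d-a')}{\sn a'}.
\]
It remains to use $\cs d=1-\kappa\psi(t_0)$ and let $a'\to a$.
\end{proof}

The next lemma lets us assume that the source is geodesic.

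\begin{thm}{Lemma}\label{lem:ultra}
If $(\cL,Q)$ is a $\kappa$-pair and $\cL$ is complete, then $(\cL^\omega,Q^\omega)$ is a $\kappa$-pair.
\end{thm}

\begin{proof}
First note that if a ball $B(x,3r)$ in a geodesic space is locally $\CBB(\kappa)$ and $r<\varpi/10$, then $B(x,r)$ is a comparison set.
Indeed, geodesics with ends in $B(x,r)$ lie in $B(x,2r)$, and geodesics from $B(x,2r)$ to $B(x,r)$ lie in $B(x,3r)$.
So \ref{cor:obstr} with $a=d$, together with (d), gives hinge comparison for all triples in $B(x,r)$.
Now apply (a).

Set $r_0=\min\{1,\varpi/100\}$.
For $x\in\cL$, let $\sigma(x)$ be the supremum of all $r\le r_0$ such that $B(x,r)$ is a comparison set.
The function $\sigma$ is $1$-Lipschitz, and it is positive outside $Q$.
Since comparison passes to ultralimits, it suffices to show that
\[
\sigma(x)\ge\min\{r_0/2,\ \dist(x,Q)/20\}.
\]

Suppose this fails at $x_0$.
As long as possible, choose $x_{k+1}\in B(x_k,10\sigma(x_k))$ with $\sigma(x_{k+1})<\sigma(x_k)/2$.
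The total displacement is at most $20\sigma(x_0)<\dist(x_0,Q)$.
An infinite sequence would converge to a point outside $Q$ where $\sigma$ vanishes.
So we stop at a point $x$ such that $r=\sigma(x)\in(0,r_0/2)$ and $\sigma\ge r/2$ on $B(x,10r)$.
Then the ball $B(x,10r)$ in $\cL^\omega$ is locally $\CBB(\kappa)$.
By the first paragraph, $\sigma(x)\ge2r$, a contradiction.
\end{proof}

\section{Local Kirszbraun's theorem}\label{sec:main}

If $\cL$ is a complete $\CBB(\kappa)$ space and $\Gamma$ is trivial, the following statement is \cite[5.1]{AKP}.

\begin{thm}{Local Kirszbraun's theorem}\label{main}
Let $\cL$ be a complete length space or a geodesic space.
Let $Q\subset\cL$ be a nonempty closed set such that $\cL\setminus Q$ is locally $\CBB(\kappa)$.
Let $\cU$ be a complete $\CAT(\kappa)$ space and $f\colon Q\to\cU$ a short map.
If $\kappa>0$, assume that $f(Q)\subset\bar B[z,\varpi/2]$ for some $z\in\cU$.
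Then $f$ has a short extension $F\colon\cL\to\cU$.

Moreover, let a group $\Gamma$ act by isometries on $\cL$ and $\cU$.
Suppose $Q$ is invariant, $f$ is equivariant and, if $\kappa>0$, the point $z$ is fixed.
Then $F$ can be chosen equivariant.
\end{thm}

\parbf{Examples.}
The theorem applies to the following pairs.
In each case, distances between points of $Q$ are measured in $\cL$.
\begin{itemize}
\item $\cL$ is a connected complete Riemannian manifold, possibly with boundary.
The set $Q$ contains the boundary and all points where some sectional curvature is less than $\kappa$.

\item $\cL$ is the completion of a connected open set $\Omega\subsetneq\RR^n$ in its length metric, $Q=\cL\setminus\Omega$, and $\kappa=0$.
Thus, for boundary data with values in $\RR^m$, the least possible supremum of the operator norm of $dF$ equals the Lipschitz constant of the data in the length metric.

\item $\cL$ is a connected compact Euclidean polyhedral manifold, $Q$ contains the skeleton of codimension two, and $\kappa=0$.
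The cone angles are arbitrary.
\end{itemize}

We begin with $\kappa\le0$.
The main step is the following lemma.
The choice of weights in its proof is borrowed from \cite[5.3]{AKP}.

\begin{thm}{Finite+one lemma}\label{lem:finite}
Let $\kappa\le0$, let $(\cL,Q)$ be a $\kappa$-pair, and let $f$ be a short map from $Q$ to a complete $\CAT(\kappa)$ space $\cU$.
Then for any $p\in\cL$ and $x^1,\dots,x^n\in Q$ there is $q\in\cU$ such that $|q-f(x^i)|\le|p-x^i|$ for all $i$.
\end{thm}

\begin{proof}
We may assume that $\cL$ is geodesic.
Otherwise use \ref{lem:ultra}, solve the problem for $f^\omega\colon Q^\omega\to\cU^\omega$, and project the solution to the closed convex set $\cU\subset\cU^\omega$.
We may also assume that $\diam\cU\le D<\infty$.
To arrange this, replace $\cU$ by a closed ball containing the given points $f(x^i)$, and compose $f$ with the projection to this ball.
Under these assumptions we prove the lemma for all arrays at once.

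The \emph{cost} of an array $(p;x^1,\dots,x^n)$ is the least $c\ge0$ for which the balls $\bar B[f(x^i),c\,|p-x^i|]$ have a common point.
The minimum exists by Helly's theorem.
It is at most $2$, as one sees by taking the image of the $x^i$ closest to $p$.
Let $C$ be the supremum of all costs.
Arguing by contradiction, assume $C>1$.

Multiply the metric of $\cL$ by $C$.
Since $\kappa/C^2\ge\kappa$, we still have a $\kappa$-pair.
Now $f$ is $\lambda$-Lipschitz with $\lambda=1/C<1$, and
\begin{equation}\label{eq:cost}
\text{the supremum of the costs of all arrays equals }1.
\end{equation}
Set $\beta=1-\lambda$.
Choose an array $(p;x^1,\dots,x^n)$ of cost $1-\delta$, where $0\le\delta<\beta/2$.
We can take $\delta$ as small as we wish.
Note that $p\notin Q$, since otherwise the cost would be at most $\lambda$.
Set $y^i=f(x^i)$ and $r_i=|p-x^i|$, and choose $q$ with $|q-y^i|\le(1-\delta)r_i$ for all $i$.

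Below, $K,K_1,K_2$ and $c_0$ denote positive constants that depend only on $\lambda$, $\kappa$ and $D$.
The value of $K$ may change from line to line.

\parit{Step 1: weights.}
The set
\[
A=\{\,v\in\RR^n:\text{ there is }u\in\cU\text{ with }v_i\ge\md|u-y^i|\text{ for all }i\,\}
\]
is convex.
The point with coordinates $\md((1-\delta)r_i)$ lies in $A$ but, by the definition of cost, not in its interior.
A supporting hyperplane at this point gives numbers $\alpha_i\ge0$ with $\sum\alpha_i=1$ such that
\[
g(u):=\sum\alpha_i\md|u-y^i|\ \ge\ \sum\alpha_i\md((1-\delta)r_i)\quad\text{for all }u\in\cU.
\]
Discard the indices with $\alpha_i=0$.
Then $q$ is a minimum point of $g$, and $|q-y^i|=(1-\delta)r_i$ for all $i$.
Applying the reverse of $(*)$ along $[qu]$, we get
\begin{equation}\label{eq:growth}
g(u)\ge g(q)\cs|q-u|+\md|q-u|\quad\text{for all }u\in\cU.
\end{equation}

Set $R=\max r_i$; then $R\le2D$.
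Consequently
\[
\tau\le\sn\tau\le K\tau\quad\text{and}\quad1\le\cs\tau\le K\qquad\text{for }0\le\tau\le6R.
\]
Further, $(1-\delta)r_j\le|q-y^i|+|y^i-y^j|\le2r_i+\lambda r_j$, so $r_i\ge\beta R/4$ for all $i$.
Hence
\begin{equation}\label{eq:gq}
g(q)\ge\beta^2R^2/128.
\end{equation}

\parit{Step 2: the direction of motion.}
Choose geodesics $[px^i]$, and let $\theta_{ij}$ be their angles at $p$.
Apply \ref{lem:LS} with $w_j=\alpha_j\sn r_j$.
After renumbering, we get $\sum_jw_j\cos\theta_{1j}\ge0$.

Let $p_t$ be the point of $[px^1]$ at distance $t$ from $p$.
Let $T\in(0,r_1]$ be the first time when $p_t\in Q$.
For $t\in[0,T]$, set
\begin{gather*}
\rho(t)=\dist(p_t,Q),\qquad d_j(t)=|p_t-x^j|,\qquad G(t)=\sum\alpha_j\md d_j(t),\\
\tilde G(t)=G(0)\cs t+\md t.
\end{gather*}
Note that $\rho\le R$ and $d_j\le2R$.
Also $\tilde G''+\kappa\tilde G=1$ and $\tilde G(0)=G(0)$.
By (c) and the choice of the first index,
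\begin{equation}\label{eq:start}
G(t)-\tilde G(t)\le o(t)\quad\text{as }t\to0.
\end{equation}

\parit{Step 3: the gain.}
Fix $t\in[0,T]$ and choose geodesics $[p_tx^j]$.
Let $z^j$ be the first point of $[p_tx^j]$ that lies in $Q$.
Set $a_j=|p_t-z^j|\ge\rho$ and $s_j=d_j-a_j$.
Choose also $z^0\in Q$ with $|p_t-z^0|\le2\rho$.

By \eqref{eq:cost}, there is $q_t\in\cU$ such that $|q_t-f(z^j)|\le|p_t-z^j|$ for all $j$, including $j=0$.
Since $f$ is $\lambda$-Lipschitz, passing through $f(z^j)$ and through $f(z^0)$ gives, respectively,
\begin{equation}\label{eq:two}
|q_t-y^j|\le d_j-\beta s_j
\qquad\text{and}\qquad
|q_t-y^j|\le\lambda d_j+4\rho.
\end{equation}
In particular $|q_t-y^1|\le r_1-t$, and so $|q-q_t|\ge t-\delta R$.
Also $g(q)\ge G(0)-K\delta R^2$.
Therefore \eqref{eq:growth} implies
$g(q_t)\ge\tilde G(t)-K_1\delta R^2$.
Thus the continuous function
\[
h(t)=G(t)-\tilde G(t)+K_1\delta R^2
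\]
satisfies $h(t)\ge G(t)-g(q_t)$.

We have $\md d_j-\md(d_j-\beta s_j)\ge\beta s_j\sn a_j\ge\beta s_j\rho$.
So the first inequality in \eqref{eq:two} gives
\begin{equation}\label{eq:gain}
h(t)\ge G(t)-g(q_t)\ge\beta\rho\sum\alpha_js_j\ge0.
\end{equation}
Since $\md(\lambda d)\le\lambda\md d$, the second one gives $g(q_t)\le\lambda G(t)+KR\rho$.
As $G(t)\ge g(q_t)\ge g(q)$, we obtain $h(t)\ge\beta g(q)-KR\rho$.
By \eqref{eq:gq}, there is $c_0>0$ such that
\begin{equation}\label{eq:far}
h(t)\le c_0R^2\quad\Longrightarrow\quad\rho(t)\ge c_0R.
\end{equation}

\parit{Step 4: the loss.}
For $0<t<T$, the obstructed comparison \ref{cor:obstr} and \eqref{eq:gain} give
\[
G''+\kappa G\le1+\sum\alpha_j\frac{\sn s_j}{\sn a_j}
\le1+\frac K\rho\sum\alpha_js_j
\le1+\frac K{\rho^2}\,h.
\]
Hence $h''\le(|\kappa|+K/\rho^2)\,h$.
Using \eqref{eq:far} and $R\le2D$, we conclude that
\[
h''\le k^2h\quad\text{wherever }h\le c_0R^2,\qquad\text{with }k=K_2/R.
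\]

None of the constants depends on the array.
So we may assume that $K_1\delta\cosh K_2<c_0$; in particular $h(0)=K_1\delta R^2<c_0R^2$.
On the other hand $\rho(T)=0$, so $h(T)>c_0R^2$ by \eqref{eq:far}.
Let $t_1<T$ be the first time when $h=c_0R^2$.

The function $h(t)-k^2\int_0^t(t-\tau)h(\tau)\,d\tau$ is concave on $[0,t_1]$.
By \eqref{eq:start}, it does not exceed $h(0)$.
Iterating this integral inequality and using $t_1\le R$, we get
\[
h(t_1)\le h(0)\cosh(kt_1)\le K_1\delta R^2\cosh K_2<c_0R^2,
\]
a contradiction.
\end{proof}

By Helly's theorem, the lemma extends $f$ to any one new point.
The same is true for $\Lambda$-Lipschitz maps with $\Lambda\ge1$, since multiplying the metric of $\cL$ by $\Lambda$ preserves $\kappa$-pairs for $\kappa\le0$.
Next we add a whole orbit.
Averaging by barycenters was used for amenable groups in \cite{GK}; here we reduce an arbitrary group to a finite average.

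\begin{thm}{Orbit lemma}\label{lem:orbit}
Under the assumptions of \ref{main} with $\kappa\le0$, for any $p\in\cL\setminus Q$ there is $q\in\cU$ such that
\begin{equation}\label{eq:orbit}
|q-f(x)|\le|p-x|\quad\text{and}\quad|q-\gamma q|\le|p-\gamma p|
\qquad\text{for all }x\in Q,\ \gamma\in\Gamma.
\end{equation}
\end{thm}

\begin{proof}
Fix $\gamma_1,\dots,\gamma_k\in\Gamma$ and $\eps>0$, and set $\Lambda=1+\eps$.
The left-hand sides in \eqref{eq:orbit} are convex functions of $q$.
By Helly's theorem, it suffices to find $q$ such that
\begin{equation}\label{eq:orbit-eps}
|q-f(x)|\le\Lambda|p-x|\quad\text{and}\quad|q-\gamma_iq|\le\Lambda(|p-\gamma_ip|+\eps)
\end{equation}
for all $x\in Q$ and all $i$.

Let $G$ be the free group on $g_1,\dots,g_k$, acting on $\cL$ and $\cU$ via $g_i\mapsto\gamma_i$.
It also acts by affine isometries on a Hilbert space $\HH$ so that $|g\cdot0|=\eps\sqrt{|g|}$, where $|g|$ is the word length \cite{H}.
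Consider the diagonal action on the $\kappa$-pair $(\cL\times\HH,Q')$, where $Q'=Q\times\HH$; see \ref{lem:prod}.
The map $f'(x,v)=f(x)$ is short and equivariant on $Q'$.
The orbit $O$ of $p'=(p,0)$ is free, and it meets each bounded set in finitely many points.

Fix $z'\in Q'$, and set $a=|p'-z'|$ and $M=2(\Lambda+1)a/\eps$.
Suppose $F$ extends $f'$ to points $v,w\in O$ and is $\Lambda$-Lipschitz on each of the sets $Q'\cup\{v\}$ and $Q'\cup\{w\}$.
Comparing with the corresponding translates of $z'$, we get
\begin{equation}\label{eq:auto}
|F(v)-F(w)|\le|v-w|+2(\Lambda+1)a\le\Lambda|v-w|\quad\text{if }|v-w|\ge M.
\end{equation}

Free groups are residually finite.
So there is a normal subgroup $N\subset G$ of finite index such that $|p'-np'|\ge M$ for all $n\in N\setminus\{1\}$.
Since $N$ is normal, each $N$-orbit in $O$ is $M$-separated.
We extend $f'$ over these finitely many orbits one at a time.
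At each stage, use \ref{lem:finite} and Helly's theorem to get a $\Lambda$-Lipschitz extension to one point $v$ of the next orbit, and then set $F(nv)=nF(v)$ for $n\in N$.
By equivariance and \eqref{eq:auto}, the map stays $\Lambda$-Lipschitz.
We end with an $N$-equivariant $\Lambda$-Lipschitz extension $F\colon Q'\cup O\to\cU$.

The point $q_g=g^{-1}F(gp')$ depends only on the class of $g$ in the finite group $G/N$.
We have
\begin{align*}
|q_g-f(x)|&=|F(gp')-F(g(x,0))|\le\Lambda|p-x|,\\
|q_g-\gamma_iq_{gg_i}|&=|F(gp')-F(gg_ip')|\le\Lambda(|p-\gamma_ip|+\eps).
\end{align*}
Let $q$ be the barycenter of the array $(q_g)_{g\in G/N}$.
Then $\gamma_iq$ is the barycenter of $(\gamma_iq_{gg_i})_{g\in G/N}$, and \eqref{eq:orbit-eps} follows.
\end{proof}

\begin{proof}[Proof of \ref{main}]
The first statement is the case of the trivial group.
For $\kappa>0$, rescale so that $\kappa=1$, and replace $\cU$ by $\bar B[z,\pi/2]$.
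This ball is an invariant complete $\CAT(1)$ space of diameter at most $\pi$.

By Zorn's lemma, $f$ has a maximal equivariant short extension.
Its domain is closed, since $\cU$ is complete.
So we may assume that $f$ itself is maximal.
Suppose there is $p\in\cL\setminus Q$.
If $q$ satisfies \eqref{eq:orbit}, then $\gamma p\mapsto\gamma q$ is well defined and extends $f$ further, a contradiction.
Thus \ref{lem:orbit} proves the theorem for $\kappa\le0$.

For $\kappa=1$, we find $q$ by the cone construction of \cite{AKP}.
Regard $\cL$ and $\cU$ as the unit spheres of their cones.
Write $|v|$ for the distance to the vertex, and set $\langle v,w\rangle=\frac12(|v|^2+|w|^2-|v-w|^2)$.
The map $tx\mapsto tf(x)$ from $\Cone Q$ to $\Cone\cU$ is short and equivariant.
By \ref{lem:prod} and the case $\kappa=0$, it has an equivariant short extension to $\Cone\cL$.
Let $s$ be the image of $p$.
Comparing $p$ with the vertex, with $tx$ for $t\to\infty$, and with $\gamma p$, we get
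\begin{equation}\label{eq:cone}
|s|\le1,\qquad\langle s,f(x)\rangle\ge\langle p,x\rangle,\qquad|s-\gamma s|\le|p-\gamma p|_{\Cone\cL}.
\end{equation}

Let $\alpha$ be the ray from $s$ asymptotic to the ray $t\mapsto tz$.
For $y\in\cU$, the function $-\langle\cdot,y\rangle$ is the Busemann function of the ray $t\mapsto ty$, so it is convex and $1$-Lipschitz.
Since $\langle z,y\rangle\ge0$, the function $\langle\alpha(t),y\rangle$ is concave and bounded below; hence it is nondecreasing.
Since $\gamma z=z$, the function $|\alpha(t)-\gamma\alpha(t)|$ is convex and bounded; hence it is nonincreasing.
So \eqref{eq:cone} still holds when $s$ is replaced by a point $q$ of $\alpha$ with $|q|=1$.
For this point, \eqref{eq:cone} implies \eqref{eq:orbit}.
\end{proof}

\section{The converse}\label{sec:converse}

The following theorem shows that the condition on the source in \ref{main} is the right one.
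It is a relative version of \cite[3.1]{AKP}.

\begin{thm}{Theorem}
Let $\cL$ be a complete length space or a geodesic space, and let $Q\subset\cL$ be nonempty and closed.
The following are equivalent.
\begin{enumerate}
\item[(i)] $\cL\setminus Q$ is locally $\CBB(\kappa)$.
\item[(ii)] For any $Q'\supset Q$, any short map from $Q'$ to a closed ball of radius at most $\varpi/2$ in a complete $\CAT(\kappa)$ space has a short extension to $\cL$.
(For $\kappa\le0$ the ball may be the whole space.)
\item[(iii)] Statement (ii) holds when the target is $\MM$ and $Q'\setminus Q$ has at most three points.
\end{enumerate}
\end{thm}

\begin{proof}
A short map to a complete space extends to the closure of its domain.
So (i)$\Rightarrow$(ii) follows from \ref{main}, and (ii)$\Rightarrow$(iii) is trivial.

Assume (iii).
Take $p_0\notin Q$ and set $r=\frac1{10}\min\{\dist(p_0,Q),\varpi\}$.
Send three points $x^i\in B(p_0,r)$ to the vertices $\tilde x^i$ of their model triangle, and send all of $Q$ to $\tilde x^1$.
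This map is short.
Hence for any $p\in\cL$ there is $\tilde p\in\MM$ with $|\tilde p-\tilde x^i|\le|p-x^i|$ for all $i$.
Since $\MM$ is proper, this property passes to $\cL^\omega$.

If $p\in[x^1x^2]$, then $\tilde p$ has to be the corresponding point of $[\tilde x^1\tilde x^2]$.
Thus all triangles in $\cL^\omega$ with vertices in $B(p_0,r)$ satisfy the point-on-side comparison $|p-x^3|\ge|\tilde p-\tilde x^3|$.
In geodesic spaces this local condition is equivalent to the local four-point condition \cite[\S2]{BGP}.
So a smaller ball about $p_0$ is a comparison set.
\end{proof}

\section{Other targets}\label{sec:targets}

For $\kappa\le0$, equivariance lets us make both curvature bounds local.
Then paths are the only obstruction to finding a short map in a relative homotopy class.

\begin{thm}{Theorem}\label{thm:homotopy}
Let $\kappa\le0$, let $(\cL,Q)$ be a $\kappa$-pair with $\cL$ complete, and let $\cY$ be a complete length space that is locally $\CAT(\kappa)$.
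A continuous map $\phi\colon\cL\to\cY$ is homotopic relative to $Q$ to a short map if and only if the following holds:
for every path $\alpha$ in $\cL$ with both ends in $Q$, the path $\phi\circ\alpha$ is homotopic with fixed ends to a path no longer than $\alpha$.
\end{thm}

\begin{proof}
The ``only if'' part is clear.
By the Cartan--Hadamard theorem \cite[II.4.1]{BH}, the universal cover $\cU$ of $\cY$ is a complete $\CAT(\kappa)$ space.
Let $\hat\cL$ be a component of the pullback of this cover by $\phi$, and let $\Gamma\subset\pi_1\cY$ be its stabilizer.
Then $\cL=\hat\cL/\Gamma$, and $\phi$ lifts to an equivariant map $\hat\phi\colon\hat\cL\to\cU$.

With the lifted length metric, $\hat\cL$ is complete and locally isometric to $\cL$.
So it forms a $\kappa$-pair with the inverse image $\hat Q$ of $Q$.
The assumption on paths says that $\hat\phi$ is short on $\hat Q$.
By \ref{main}, this restriction has an equivariant short extension $\hat F$.

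The geodesic homotopy from $\hat\phi$ to $\hat F$ is equivariant and stationary on $\hat Q$.
It descends to a homotopy from $\phi$ to a locally short map.
This map is short because $\cL$ is a length space.
\end{proof}

For $\kappa>0$, the source in \ref{main} may have arbitrarily large diameter, so one would like to allow large images too.
This can be done for strict contractions.

\begin{thm}{Theorem}\label{thm:strict}
Let $\kappa>0$, let $(\cL,Q)$ be a $\kappa$-pair, and let $\cU$ be a complete geodesic $\CAT(\kappa)$ space.
Let $f\colon Q\to\cU$ be any $\lambda$-Lipschitz map with $0<\lambda<1$.
\begin{enumerate}
\item[(i)] If $\cL$ is geodesic, then $f$ has a $\mu$-Lipschitz extension to $\cL$ for each $\mu>\lambda$.
\item[(ii)] If $\cU$ is proper, then $f$ has a $\lambda$-Lipschitz extension to $\cL$.
\end{enumerate}
\end{thm}

\begin{proof}
(i). Assume $\kappa=1$ and $\mu<1$.
By Zorn's lemma, we may also assume that $f$ has no $\lambda$-Lipschitz extension to a larger set.
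We claim that
\begin{equation}\label{eq:myers}
\text{every geodesic longer than $\pi$ meets $Q$.}
\end{equation}

Otherwise, let $p$ be the midpoint of such a geodesic in $\cL\setminus Q$.
Take interior points $a,b$ of this geodesic on opposite sides of $p$, at distance $d\in(\pi/2,\pi)$ from $p$.
Let $\gamma$ be any geodesic from $p$, and let $\theta$ be its angle with $[pa]$.
By \ref{lem:tube}, (d) and (a),
\[
2d\le|a-\gamma(t)|+|\gamma(t)-b|\le2d+t^2\cot d\,\sin^2\theta+o(t^2).
\]
Since $\cot d<0$, we get $\sin\theta=0$.
So every geodesic from $p$ starts along $[pa]$ or $[pb]$.
Geodesics do not branch outside $Q$.
Hence there are points $z^1,z^2\in Q$, possibly equal, such that every geodesic from $p$ to a point of $Q$ passes through one of them.
Since $\cU$ is geodesic, there is $q$ with $|q-f(z^i)|\le\lambda|p-z^i|$ for $i=1,2$.
Setting $f(p)=q$ contradicts maximality, and \eqref{eq:myers} follows.

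Fix $\ell\in(\pi,\pi/\mu)$.
Suppose $Q'\supset Q$ is closed and $f'\colon Q'\to\cU$ is $\nu$-Lipschitz, with $\lambda\le\nu\le\mu$.
We show that for $\eps\le\eps_0$ the map $f'$ has a $(1+K\eps^2)\nu$-Lipschitz extension to $Q'_\eps=\{x:\dist(x,Q')\le\eps\}$.
Here $K$ and $\eps_0>0$ depend only on $\mu\ell$.

Let $\cW$ be the unit sphere of the cone $\Cone\cU\times[0,\infty)$.
It is a complete $\CAT(1)$ space of radius $\pi/2$ about its pole.
Its other points are pairs $(u,\theta)$, with $u\in\cU$ and latitude $\theta\in[0,\pi/2)$.
The distance $d$ between $(u,\theta)$ and $(u',\theta')$ is given by
\[
\sin^2\tfrac d2=\sin^2\tfrac{\theta-\theta'}2+\cos\theta\cos\theta'\sin^2\tfrac\Delta2,
\qquad\Delta=\min\{|u-u'|,\pi\}.
\]
Multiplying the metric of $\cL$ by $\nu$ preserves $1$-pairs.
So \ref{main} extends $(f',0)$ to a $\nu$-Lipschitz map $\cL\to\cW$.
On $Q'_\eps$ it has the form $(u,\theta)$ with $\theta\le\eps$.

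Let $x,y\in Q'_\eps$ and $|x-y|\le\ell$.
For the points $u(x)$ and $u(y)$, the formula above gives $\cos\eps\,\sin\frac\Delta2\le\sin\frac{\nu|x-y|}2$.
Since $\nu|x-y|\le\mu\ell<\pi$, for small $\eps$ we get $\Delta<\pi$ and
\[
|u(x)-u(y)|\le(1+K\eps^2)\,\nu\,|x-y|.
\]
By \eqref{eq:myers}, any geodesic can be divided by points of $Q$ into pieces of length at most $\ell$.
So this inequality holds for all $x,y\in Q'_\eps$, and $u$ is the required extension.

Now repeat this step with $\eps_k=\eps/k$ for $k=1,2,\dots$
Take $\eps$ so small that $\lambda\prod(1+K\eps_k^2)\le\mu$.
Since $\sum\eps_k=\infty$, the domains exhaust $\cL$.

(ii). By \ref{lem:ultra} and since $\cU^\omega=\cU$, we may assume that $\cL$ is geodesic.
Take the pointwise $\omega$-limit of the extensions given by (i) for $\mu=\lambda+\frac1n$.
\end{proof}

\section{Comments and open problems}\label{sec:open}

The restrictions for $\kappa>0$ cannot simply be dropped.
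The identity map of the boundary of a unit hemisphere has no short extension to the hemisphere \cite[5.2]{AKP}.
So \ref{thm:strict} fails for $\lambda=1$.

The same example shows why $z$ has to be fixed in \ref{main}.
Map the boundary of the hemisphere to the equator of the whole sphere.
Let $\mathbb Z_2$ act trivially on the hemisphere, and on the sphere by reflection in the equator.
An equivariant extension would then take values in the equator.

Theorem~\ref{thm:homotopy} also fails for $\kappa>0$.
Take a map $\mathbb S^2\to\mathbb S^2$ of degree two, and let $Q$ be a single point.

In the hemisphere example, the pole lies at distance $\pi/2$ from $Q$.
We were not able to decide whether such a point is always present when extension fails.
Compare Conjecture~7.3 in \cite{AKP}, which concerns sources with a global curvature bound.

\begin{thm}{Open problem}
Let $(\cL,Q)$ be a $1$-pair such that $\dist(p,Q)<\pi/2$ for all $p\in\cL$.
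Does every short map from $Q$ to a complete $\CAT(1)$ space have a short extension to $\cL$?
\end{thm}

\end{document}
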